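\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ac}{\mathcal{A}_C}
\newcommand{\gc}{\mathsf{G}_C}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\dc}{\triangledown}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\rgr}{\operatorname{\mathsf{r.grade}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
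\DeclareMathOperator{\hh}{H}

\begin{document}
\baselineskip=15pt

\title[Serre conditions on linked modules]{A short proof of a theorem on the Serre conditions for linked modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Auslander class, linkage of modules, semidualizing modules, $\gc$-dimension, Serre conditions}

\begin{abstract}
Let $C$ be a semidualizing module over a semiperfect commutative Noetherian ring. For a module $M$ of finite $\gc$-dimension with $\lambda M$ in the Auslander class, Dibaei and Sadeghi characterized the Serre condition on each of $M$ and $\lambda M$ by the vanishing of Ext modules of the other. A short proof of their theorem is given. It rests on one dimension shifting lemma, applied once to a residue field and once to $C$.
\end{abstract}
\maketitle

\section{Introduction}
Peskine and Szpiro \cite{PS2} showed that if $\fa$ and $\fb$ are linked ideals of a Gorenstein local ring $R$, then $R/\fa$ and $R/\fb$ are simultaneously Cohen-Macaulay. Schenzel \cite[Theorem 4.1]{Sc} refined this by reading the Serre conditions on $R/\fa$ from the local cohomology of $R/\fb$. Martsinkovsky and Strooker \cite{MS} carried linkage over to modules by means of the operator $\lambda=\Omega\Tr$, and Dibaei and Sadeghi \cite{DS1} extended Schenzel's theorem to modules of finite Gorenstein dimension.

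This note concerns the version for a semidualizing module $C$, which is \cite[Theorem 4.6]{DS2}. Let $M$ be a stable module of finite $\gc$-dimension with $\lambda M$ in the Auslander class $\ac$. The theorem has two parts. First, $M$ satisfies $\wS_n$ exactly when it is horizontally linked and $\Ext^i_R(\lambda M,R)=0$ for $0<i<n$. Second, if $M$ is horizontally linked, then $\lambda M$ satisfies $\wS_n$ exactly when $\Ext^i_R(M,C)=0$ for $0<i<n$.

In \cite{DS2} the two parts are proved separately. The first needs a collapsing spectral sequence and a $C$-relative form of a theorem of Auslander and Bridger \cite[Theorem 4.25]{AB}, obtained by induction with universal pushforwards \cite[Proposition 2.4]{DS2}. The second needs the closure properties of $\ac$, a comparison of the depths of $N$ and $N\otimes_RC$, and a description of the associated primes of an Ext module \cite[Lemmas 2.11 and 4.4]{DS2}. Sadeghi's later variant of the first part \cite[Proposition 3.1]{Sa1} also relies on \cite[Proposition 2.4]{DS2}.

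We use none of these results. We place $M$ and $\lambda M$ at the head of two complexes whose other terms are projective. Each part of the theorem then says that the Serre condition on the head measures how far its complex is exact. Apart from basic facts on depth and associated primes, the proof quotes only the criterion for horizontal linkage and Golod's formula (Theorems \ref{MS} and \ref{G}).

The tools have precedents. Lemma \ref{shift} is ordinary dimension shifting. Lemma \ref{serre} is a form of the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS1}; for the complex $U$ of Section 3, its second part is the commutative case of a criterion of Otake \cite[Theorem 3.3]{O}. For the same complex, the first assertion of Lemma \ref{transfer} is due to Sadeghi (\cite[Theorem 4.1]{Sa1}; see also \cite[Lemmas 3.1 and 3.2]{Sa2}). Our contribution is to obtain both tools from one lemma, and both parts of the theorem from these tools.

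The paper is arranged as follows. Section 2 contains the lemma and its two consequences. In Section 3 we prove the theorem, assuming finite $\gc$-dimension only at the primes of depth less than $n$ (see Theorem \ref{main}). In Section 4 we recover the application to Cohen-Macaulay modules, and the companion theorem for modules in the Auslander class (see Corollaries \ref{cm} and \ref{aus}).

\medskip
In what follows, $R$ is a commutative Noetherian ring and modules are finitely generated. We fix a \emph{semidualizing} module $C$; thus the homothety $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for $i>0$. We write $(-)^*=\Hom_R(-,R)$ and $(-)^\dc=\Hom_R(-,C)$. As $C$ is faithful, every module $H$ satisfies
\begin{equation}\label{ass}
\Ass_R\Hom_R(C,H)=\Supp_R C\cap\Ass_RH=\Ass_RH.
\end{equation}
In particular, $\Hom_R(C,H)=0$ only when $H=0$.

For a module $M$, fix a projective resolution $\cdots\to P_1\to P_0\to M\to0$, minimal if $R$ is semiperfect. The cokernel and the image of $P_0^*\to P_1^*$ are denoted by $\Tr M$ and $\lambda M$. Over a semiperfect ring, $\lambda M=\Omega\Tr M$, and $M$ is called \emph{horizontally linked} if $M\cong\lambda^2M$. A module is \emph{stable} if zero is its only projective direct summand.

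\begin{thm}[{\cite[Theorem 2]{MS}}]\label{MS}
Over a semiperfect ring, a stable module $M$ is horizontally linked if and only if $\Ext^1_R(\Tr M,R)=0$.
\end{thm}

\begin{dfn}
Let $M$ be an $R$--module. We set $\depth 0=\infty$ and $\inf\emptyset=\infty$.
\begin{enumerate}[(i)]
\item $M$ satisfies $\wS_n$ if $\depth M_\fp\geq\min\{n,\depth R_\fp\}$ for all $\fp\in\Spec R$.
\item $\rgr(M,C)=\inf\{i>0\mid\Ext^i_R(M,C)\neq0\}$, and $\rgr(M)=\rgr(M,R)$.
\item $M\in\ac$ if the natural map $M\to\Hom_R(C,M\otimes_RC)$ is bijective and $\Tor^R_i(M,C)=0=\Ext^i_R(C,M\otimes_RC)$ for $i>0$.
\item $M$ has \emph{$\gc$-dimension zero} if the natural map $M\to M^{\dc\dc}$ is bijective and $\Ext^i_R(M,C)=0=\Ext^i_R(M^\dc,C)$ for $i>0$. In general, $\gc\text{-}\dim M$ is the least length of a resolution of $M$ by such modules.
\end{enumerate}
\end{dfn}

Projective modules belong to $\ac$. The properties of being semidualizing, of belonging to $\ac$, and of having finite $\gc$-dimension pass to localizations.

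\begin{thm}[Golod \cite{G}]\label{G}
If $R$ is local and $M\neq0$ has finite $\gc$-dimension, then
$$\gc\text{-}\dim M=\sup\{i\mid\Ext^i_R(M,C)\neq0\}=\depth R-\depth M.$$
\end{thm}

\section{Exactness and Serre conditions}
In this section $X$ denotes a complex $0\to X^0\to X^1\to\cdots$ of $R$--modules, and $\inf X=\inf\{i\mid\hh^i(X)\neq0\}$.

\begin{lem}\label{shift}
Let $0\leq k\leq\inf X$ be an integer, and let $A$ be a module with $\Ext^j_R(A,X^i)=0$ for all $i$ and all $1\leq j\leq k$. Then
$$\hh^k(\Hom_R(A,X))\cong\Hom_R(A,\hh^k(X)).$$
\end{lem}
\begin{proof}
Let $B^i\subseteq Z^i\subseteq X^i$ be the coboundaries and cocycles. For $i<k$ the sequence $0\to B^i\to X^i\to B^{i+1}\to0$ is exact, and $B^0=0$. So for $0\leq i\leq k$ we have
$$\Ext^1_R(A,B^i)\hookrightarrow\Ext^2_R(A,B^{i-1})\hookrightarrow\cdots\hookrightarrow\Ext^{i+1}_R(A,B^0)=0.$$
The cocycles of $\Hom_R(A,X)$ in degree $k$ are $\Hom_R(A,Z^k)$. The coboundaries are $\Hom_R(A,B^k)$, because $k=0$ or $\Ext^1_R(A,B^{k-1})=0$. The quotient is $\Hom_R(A,Z^k/B^k)$, because $\Ext^1_R(A,B^k)=0$.
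\end{proof}

We first take for $A$ a residue field.

\begin{lem}\label{serre}
Suppose that $X^i$ is projective for $i>0$. Set $k=\inf X$ and let $n>0$.
\begin{enumerate}[\rm(i)]
\item If $k\geq n$, then $X^0$ satisfies $\wS_n$.
\item If $k<n$ and $X^0$ satisfies $\wS_n$, then $\depth R_\fp\leq k$ for all $\fp\in\Ass_R\hh^k(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Apply the depth lemma \cite[Proposition 1.2.9]{BH} to the localizations of the exact sequence $0\to X^0\to X^1\to\cdots\to X^n$.

(ii). Let $\kappa$ be the residue field of $R_\fp$. If $\depth R_\fp>k$, then every term of $X_\fp$ has depth greater than $k$, that is, $\Ext^j_{R_\fp}(\kappa,X^i_\fp)=0$ for all $i$ and $0\leq j\leq k$. In particular, $\Hom_{R_\fp}(\kappa,X_\fp)$ is the zero complex. Lemma \ref{shift} gives $\Hom_{R_\fp}(\kappa,\hh^k(X)_\fp)=0$, so $\fp\notin\Ass_R\hh^k(X)$.
\end{proof}

Next we take $A=C$.

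\begin{lem}\label{transfer}
Suppose that $X^i\in\ac$ for all $i$. Then $\inf X=\inf(X\otimes_RC)$. If this number $k$ is finite, then $\Ass_R\hh^k(X)=\Ass_R\hh^k(X\otimes_RC)$.
\end{lem}
\begin{proof}
By the definition of $\ac$, we have $X\cong\Hom_R(C,X\otimes_RC)$, and Lemma \ref{shift} applies to $X\otimes_RC$ with $A=C$. Hence $\hh^i(X)\cong\Hom_R(C,\hh^i(X\otimes_RC))$ for every integer $0\leq i\leq\inf(X\otimes_RC)$. Now use (\ref{ass}).
\end{proof}

\section{Linkage and finite $\gc$-dimension}
Let $M$ be an $R$--module. Extend the surjection $Q_0:=P_0^*\to\lambda M$ to a projective resolution $\cdots\to Q_1\to Q_0\to\lambda M\to0$. The map $P_0=Q_0^*\to Q_1^*$ vanishes on the image of $P_1$, so it factors through $M$. We obtain two complexes, with $M$ and $\lambda M$ in degree zero:
\begin{align*}
U&:\quad 0\to M\to Q_1^*\to Q_2^*\to\cdots,\\
V&:\quad 0\to\lambda M\to P_1^*\to P_2^*\to\cdots.
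\end{align*}
Since $\cdots\to Q_1\to Q_0\to P_1^*$ is a projective resolution of $\Tr M$,
\begin{equation}\label{U}
\hh^0(U)\cong\Ext^1_R(\Tr M,R),\qquad\hh^i(U)\cong\Ext^i_R(\lambda M,R)\quad(i>0).
\end{equation}
Identify $P_i^*\otimes_RC$ with $P_i^\dc$. Then $\lambda M\otimes_RC$ and $P_0^\dc$ have the same image in $P_1^\dc$, so
\begin{equation}\label{V}
\hh^0(V)=0,\qquad\hh^i(V\otimes_RC)\cong\Ext^i_R(M,C)\quad(i>0).
\end{equation}

\begin{lem}\label{UV}
Assume that $\lambda M\in\ac$.
\begin{enumerate}[\rm(i)]
\item $\inf V=\rgr(M,C)$. If this number $k$ is finite, then $\hh^k(V)$ and $\Ext^k_R(M,C)$ have the same associated primes.
\item If $M_\fp$ has $\mathsf{G}_{C_\fp}$-dimension zero, then $U_\fp$ is exact.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{transfer}, $\hh^0(V\otimes_RC)=0$. Thus (i) follows from that lemma and (\ref{V}).

(ii). As $\Tor^R_i(\lambda M,C)=0$ for $i>0$, the complex $Q\otimes_RC$ resolves $\lambda M\otimes_RC$, which has just been shown to embed in $P_1^\dc$. So the image of $Q_1\otimes_RC$ in $Q_0\otimes_RC=P_0^\dc$ is $\ker(P_0^\dc\to P_1^\dc)=M^\dc$, and
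$$\cdots\to Q_2\otimes_RC\to Q_1\otimes_RC\to M^\dc\to0$$
is exact. Localize at $\fp$ and drop the subscript. In positive degrees, $\Ext_R(-,C)$ vanishes on $M^\dc$ and on each $Q_i\otimes_RC$. Hence the sequence stays exact under $(-)^\dc$, which turns it into
$$0\to M^{\dc\dc}\to Q_1^*\to Q_2^*\to\cdots.$$
The composite $P_0\to M\to M^{\dc\dc}\to Q_1^*$ is the dual of $Q_1\to Q_0$, by naturality of biduality. So the isomorphism $M\to M^{\dc\dc}$ identifies $U$ with this exact complex.
\end{proof}

The following result contains \cite[Theorem 4.6]{DS2}, where $M$ is assumed to have finite $\gc$-dimension over $R$.

\begin{thm}\label{main}
Let $R$ be semiperfect, $n>0$ an integer, and $M$ a stable $R$--module with $\lambda M\in\ac$. Assume that $M_\fp$ has finite $\mathsf{G}_{C_\fp}$-dimension whenever $\depth R_\fp<n$.
\begin{enumerate}[\rm(i)]
\item $M$ satisfies $\wS_n$ if and only if $M$ is horizontally linked and $\rgr(\lambda M)\geq n$.
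\item If $M$ is horizontally linked, then $\lambda M$ satisfies $\wS_n$ if and only if $\rgr(M,C)\geq n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). By (\ref{U}) and Theorem \ref{MS}, the assertion is that
\begin{equation}\label{key}\tag{\ref{main}.1}
M\text{ satisfies }\wS_n\iff\inf U\geq n.
\end{equation}
Lemma \ref{serre}(i) gives ``$\Leftarrow$''. Suppose that $M$ satisfies $\wS_n$ and $k=\inf U<n$, and choose $\fp\in\Ass_R\hh^k(U)$. By Lemma \ref{serre}(ii), $\depth R_\fp<n$, and so $\depth M_\fp\geq\depth R_\fp$. By Theorem \ref{G}, $M_\fp$ has $\mathsf{G}_{C_\fp}$-dimension zero (trivially so if $M_\fp=0$). Then $U_\fp$ is exact by Lemma \ref{UV}(ii), contrary to the choice of $\fp$.

(ii). By Lemma \ref{UV}(i), the assertion is that $\lambda M$ satisfies $\wS_n$ if and only if $\inf V\geq n$. Again Lemma \ref{serre}(i) gives ``if''. Suppose that $\lambda M$ satisfies $\wS_n$ and $k=\inf V<n$, and choose $\fp\in\Ass_R\hh^k(V)$. By Lemma \ref{serre}(ii), $\depth R_\fp\leq k<n$. By Lemma \ref{UV}(i), $k>0$ and $\Ext^k_R(M,C)_\fp\neq0$. Theorem \ref{G} therefore gives
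$$0<k\leq\depth R_\fp-\depth M_\fp\leq k-\depth M_\fp.$$
Thus $\depth M_\fp=0<\depth R_\fp$. This is impossible, since $M\cong\lambda^2M$ embeds in a projective module.
\end{proof}

\section{Cohen-Macaulay modules and the Auslander class}
We begin with the invariance of the Cohen-Macaulay property, which is \cite[Corollary 4.7]{DS2}.

\begin{cor}\label{cm}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$, and let $M\neq0$ be a stable module of finite $\gc$-dimension with $\lambda M\in\ac$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is maximal Cohen-Macaulay.
\item $M$ is horizontally linked and $\lambda M$ is maximal Cohen-Macaulay.
\item $M$ is horizontally linked and $\lambda M$ satisfies $(S_n)$ for some $n>d-\depth M$.
\end{enumerate}
\end{cor}
\begin{proof}
A non-zero module over $R$ is maximal Cohen-Macaulay exactly when it satisfies $\wS_n$ for all $n$. As $M$ is not free, $\lambda M$ is a non-zero submodule of a free module. So $\dim(\lambda M)_\fp=\depth R_\fp$ on its support, and $(S_n)$ and $\wS_n$ agree for $\lambda M$.

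Assume (i). Then $M$ is horizontally linked by Theorem \ref{main}(i), and $\rgr(M,C)=\infty$ by Theorem \ref{G}. So Theorem \ref{main}(ii) gives (ii). Clearly (ii) implies (iii). Assume (iii) and set $g=d-\depth M$. Then $\Ext^g_R(M,C)\neq0$ by Theorem \ref{G}, while $\rgr(M,C)\geq n>g$ by Theorem \ref{main}(ii). Hence $g=0$.
\end{proof}

The same lemmas give \cite[Theorem 2.12]{DS2}, together with Sadeghi's addition that (ii) implies (i) below. Here $R$ need not be semiperfect.

\begin{cor}\label{aus}
Let $M\in\ac$ and $n>0$, and consider the conditions:
\begin{enumerate}[\rm(i)]
\item $\Ext^i_R(\Tr M,R)=0$ for $1\leq i\leq n$;
\item $\Ext^i_R(\Tr M,C)=0$ for $1\leq i\leq n$;
\item $M\otimes_RC$ satisfies $\wS_n$;
\item $M$ satisfies $\wS_n$.
\end{enumerate}
Then {\rm(i)$\Leftrightarrow$(ii)$\Rightarrow$(iii)$\Leftrightarrow$(iv)}. All four are equivalent if $M_\fp$ has finite Gorenstein dimension whenever $\depth R_\fp<n$.
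\end{cor}
\begin{proof}
For $i\geq0$ we have $\hh^i(U)\cong\Ext^{i+1}_R(\Tr M,R)$ and $\hh^i(U\otimes_RC)\cong\Ext^{i+1}_R(\Tr M,C)$. Hence (i)$\Leftrightarrow$(ii) by Lemma \ref{transfer}, and (i)$\Rightarrow$(iv) by Lemma \ref{serre}(i).

Let $K$ be the cohomological Koszul complex on a generating set of $\fp R_\fp$. Then $\depth N=\inf(K\otimes_{R_\fp}N)$ for every $R_\fp$--module $N$ \cite[Section 1.6]{BH}. Lemma \ref{transfer}, applied to $K\otimes_{R_\fp}M_\fp$, gives $\depth M_\fp=\depth(M\otimes_RC)_\fp$. Hence (iii)$\Leftrightarrow$(iv).

Finally, the proof of (\ref{key}) uses neither semiperfectness nor stability. Applying it to the semidualizing module $R$, whose Auslander class contains every module, gives (iv)$\Rightarrow$(i) under the last hypothesis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

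\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1993.

\bibitem{DS1} M. T. Dibaei and A. Sadeghi, \emph{Linkage of finite Gorenstein dimension modules}, J. Algebra \textbf{376} (2013), 261--278.

\bibitem{DS2} M. T. Dibaei and A. Sadeghi, \emph{Linkage of modules and the Serre conditions}, J. Pure Appl. Algebra \textbf{219} (2015), 4458--4478; arXiv:1407.6544.

\bibitem{G} E. S. Golod, \emph{G-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 62--66.

\bibitem{MS} A. Martsinkovsky and J. R. Strooker, \emph{Linkage of modules}, J. Algebra \textbf{271} (2004), 587--626.

\bibitem{O} Y. Otake, \emph{Auslander-type grade conditions and subcategories related to syzygy modules}, arXiv:2611.00913.

\bibitem{PS1} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

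\bibitem{PS2} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Sa1} A. Sadeghi, \emph{Linkage of finite $\gc$-dimension modules}, arXiv:1507.00036.

\bibitem{Sa2} A. Sadeghi, \emph{Notes on linkage of modules}, arXiv:1803.05746.

\bibitem{Sc} P. Schenzel, \emph{Notes on liaison and duality}, J. Math. Kyoto Univ. \textbf{22} (1982), 485--498.
\end{thebibliography}

\end{document}
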